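\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tautwo}{\tau^{(2)}}
\newcommand{\what}{\widehat}
\newcommand{\wti}{\widetilde}
\newcommand{\sm}{\setminus}
\newcommand{\Det}{\operatorname{det}}

\begin{document}

\title[$L^2$-Alexander torsions and the Thurston norm]
{A direct proof that $L^2$-Alexander torsions detect the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubois, Friedl and L\"uck showed that an $L^2$-Alexander torsion with
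virtually abelian coefficients detects the Thurston norm of a prime
3-manifold, closed graph manifolds and the solid torus excepted. We derive this
directly from the fact that the fundamental group is virtually RFRS. Neither
Agol's fibering criterion nor Gabai's theorem on the Thurston norm of finite
covers is assumed: both are proved along the way by cutting and pasting normal
surfaces.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}

The $L^2$-Alexander torsion of \cite{DFL16} assigns a function
\[ \tautwo(N,\phi,\gamma)\colon \R^+\to[0,\infty) \]
to a 3-manifold $N$, a class $\phi\in H^1(N;\R)$ and a homomorphism
$\gamma\colon\pi_1(N)\to G$ through which $\phi$ factors. The main theorem of
that paper says that, for a suitable $\gamma$, the Thurston norm of $\phi$ can
be read off from the growth of this function. Our purpose is to give a simpler
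proof.

\subsection{The detection theorem}
For a surface $S$ let $\chi_-(S)$ be the sum of $\max\{-\chi(F),0\}$ over its
components $F$. The \emph{Thurston norm} $x_N(\phi)$ of an integral class is the
least value of $\chi_-$ on surfaces dual to $\phi$. It extends to a seminorm on
$H^1(N;\R)$, see \cite{Th86}. A function $f\colon\R^+\to[0,\infty)$ is
\emph{monomial in the limit}, of \emph{degree} $b-a$, if $f(t)/t^a$ has a
positive finite limit as $t\to0$ and $f(t)/t^b$ has one as $t\to\infty$.
The following is \cite[Theorem~1.6]{DFL16}.

\begin{theorem}\label{thm:main}
Let $N\ne S^1\times D^2$ be a prime 3-manifold with empty or toroidal boundary,
and assume that $N$ is not a closed graph manifold. Then $\pi_1(N)$ has a
virtually abelian quotient $\gamma\colon\pi_1(N)\to G$ with the following
properties.
\begin{enumerate}
\item The map $\pi_1(N)\to H_1(N;\Z)/\mathrm{torsion}$ factors through $\gamma$.
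\item For every $\phi\in H^1(N;\R)$ the function $\tautwo(N,\phi,\gamma)$ is
monomial in the limit, of degree $x_N(\phi)$.
\end{enumerate}
\end{theorem}

The statement in \cite{DFL16} does not mention the solid torus, but the
exception is necessary. There (1) forces $G=\Z$, and the torsion of a generator
$\phi$ is $\max\{1,t\}^{-1}$, which has degree $-1$.

Like the original proof, ours starts from the theorem of Agol
\cite{Ag08,Ag13}, Wise \cite{Wi21}, Liu \cite{Liu13} and Przytycki--Wise
\cite{PW14,PW18} that $\pi_1(N)$ is virtually RFRS. We use it in the following
form. (The subgroups are made normal in $\pi_1(N)$ by passing to normal cores,
as in \cite[Section~2]{Ag08}.)

\begin{theorem}\label{thm:rfrs}
For $N$ as in Theorem~\ref{thm:main} there are finite index normal subgroups
$\Gamma_0\supseteq\Gamma_1\supseteq\cdots$ of $\pi_1(N)$ with trivial
intersection such that $\Gamma_{i+1}$ contains the kernel of
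$\Gamma_i\to H_1(\Gamma_i;\Q)$ for every $i$.
\end{theorem}

This is a statement about groups only. An input of this depth cannot be avoided:
the group $G$ in Theorem~\ref{thm:main} must be infinite, so that theorem implies
that closed hyperbolic 3-manifolds have virtually positive first Betti number.

\subsection{Comparison with earlier proofs}
In \cite{DFL16} the passage from Theorem~\ref{thm:rfrs} to
Theorem~\ref{thm:main} has three substantial ingredients.
\begin{enumerate}
\item[(a)] Agol's fibering criterion \cite[Theorem~5.1]{Ag08}. Agol's proof uses
branched surfaces and the structure theory of least weight taut surfaces of
Oertel \cite{Oe86} and Tollefson--Wang \cite{TW96}. The proof of
Friedl--Kitayama \cite{FK14} uses sutured manifold hierarchies. The algebraic
proofs of Kielak \cite{Ki20} and Okun--Schreve \cite{OS24} use skew fields,
Novikov homology and Stallings' fibering theorem.
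\item[(b)] The multiplicativity of the Thurston norm in finite covers, which
Gabai \cite[Corollary~6.13]{Ga83} obtained from taut foliations.
\item[(c)] A calculation of $L^2$-Alexander torsions of fibered classes, which
involves entropy estimates and Fuglede--Kadison determinants over sofic groups.
\end{enumerate}
The parallel results on twisted Alexander polynomials \cite{FV15} and on
Alexander norms of finite covers \cite{FSW14} also rest on (a).

We quote none of (a), (b), (c). In place of (c) we use the classical formula
for Reidemeister torsion over a principal ideal domain. We obtain (b) by adding
up the translates of a surface under the deck group. The main simplification is
in (a), where two devices take the place of the theories listed above. The first
is the observation that a certain decreasing sequence in $\Z^3$ stabilizes
(Proposition~\ref{prop:perturb}). The second is a finite graph $\Lambda(N)$,
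depending only on a triangulation, in which each normal surface singles out a
subgraph by linear equations. The proof of (a) then consists of making this
subgraph as small as possible. It also names a subgroup that works for all
classes at once: any $\Gamma_k$ which avoids an explicit finite set of conjugacy
classes will do (Theorem~\ref{thm:fiber}).

Several ideas are borrowed. The strategy of alternately perturbing a least weight
norm-minimizing surface and lifting it to the next cover is Agol's, and
\cite{Ag08} is the work closest to Section~\ref{section:fibers}. The disk
exchanges in Lemma~\ref{lem:sum} are of the kind used in \cite{JO84,TW96}.
Lemma~\ref{lem:split} is due to Thurston \cite{Th86}, whose treatment of integral
norms is also the model for Proposition~\ref{prop:perturb}. Up to the choice of
complexity, the statement of Proposition~\ref{prop:cover} is due to Gabai
\cite{Ga83} and Tollefson \cite{To93}. The $I$-bundle in
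Proposition~\ref{prop:fiber} is the one from the Kneser--Haken finiteness
theorem. Finally, Mahler measures enter as they do in \cite{DFL16}, and the
calculation for fibers parallels McMullen's for the Alexander norm \cite{Mc02}.

Section~\ref{section:torsion} contains all that we need about torsion.
Sections~\ref{section:optimal} and~\ref{section:fibers} are independent of it and
prove (b) and (a). In Section~\ref{section:proof} we deduce
Theorem~\ref{thm:main}.

\subsection*{Conventions}
Our 3-manifolds are compact, connected and oriented, and their boundary
components are tori. A surface in a 3-manifold is compact, oriented and properly
embedded; it may be disconnected or empty. Its dual class is written
$[S]\in H^1(N;\Z)$. A \emph{fiber} is a possibly disconnected fiber of a bundle
projection $N\to S^1$, cooriented by $S^1$. A loop is \emph{essential} if it is
not null-homotopic in the ambient 3-manifold. An \emph{open cone} is an open
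subset of a real vector space that is invariant under multiplication by $\R^+$.

%======================================================================
\section{Torsion with virtually abelian coefficients}\label{section:torsion}
In this section we express the degree of an $L^2$-Alexander torsion in terms of
the Reidemeister torsion of a finite cover.

\subsection{Definition of the $L^2$-Alexander torsion}
Let $C_*$ be a finite complex of finitely generated based free $\R[G]$-modules.
If its $L^2$-Betti numbers vanish and the Fuglede--Kadison determinants
\cite[Section~3.2]{Lu02} of its boundary maps are positive, then
\[ \tautwo(C_*):=\prod_i \Det_{\NN(G)}(\partial_i)^{(-1)^i}. \]
Otherwise $\tautwo(C_*):=0$. Given $N,\phi,\gamma$, write $\pi=\pi_1(N)$, choose
a CW-structure on $N$ and lift the cells to the universal cover $\wti N$. Then
\[ \tautwo(N,\phi,\gamma)(t):=\tautwo\big(\R[G]\otimes_{\Z[\pi]}C_*(\wti N)\big),\]
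where $g\in\pi$ acts on $\R[G]$ as right multiplication by
$t^{\phi(g)}\gamma(g)$. This function is regarded up to factors $t^r$, which do
not affect its degree. Our arguments apply to any choice of cells and lifts.

\subsection{Free abelian coefficients}
Let $H$ be a finitely generated free abelian group, let $\R(H)$ be the quotient
field of $\R[H]$, and give $\T=\operatorname{Hom}(H,S^1)$ its Haar probability
measure. For non-zero $f\in\R(H)$ the function $\ln|f|$ is integrable on $\T$,
and the \emph{Mahler measure} $m(f)=\exp\int_\T\ln|f|$ is positive and
multiplicative. By \cite{Bo98} it is continuous on polynomials supported in a
fixed finite subset of $H$. We write $\tau$ for Reidemeister torsion, with the
conventions of \cite{Tu01}.

\begin{lemma}\label{lem:mahler}
If a finite based free $\R[H]$-complex $C_*$ is acyclic over $\R(H)$, with
torsion $\tau(C_*)\in\R(H)$, then $\tautwo(C_*)=m(\tau(C_*))$.
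\end{lemma}

\begin{proof}
The Fourier transform identifies $l^2(H)\otimes C_*$ with the direct integral of
the finite-dimensional complexes $C_*(z)$, $z\in\T$. Thus $L^2$-Betti numbers and
spectral density functions are the integrals of their pointwise counterparts.
For almost all $z$ the complex $C_*(z)$ is acyclic with torsion $\tau(C_*)(z)$.
So the $L^2$-Betti numbers vanish, and
\[ \ln\Det_{\NN(H)}(\partial_i)=\int_\T\ln D_i(z)\,dz, \]
where $D_i(z)$ is the product of the non-zero singular values of $\partial_i(z)$.
The integral is finite: if $\partial_i$ has rank $r$, then almost everywhere
$D_i^2$ is the sum of the squared moduli of the $r\times r$ minors, a non-zero
Laurent polynomial. Computing torsion with orthonormal bases of the images of the
$\partial_i(z)$ gives $|\tau(C_*(z))|=\prod_iD_i(z)^{(-1)^i}$. Now take
logarithms and integrate.
\end{proof}

\subsection{The coefficient system of a fibered cover}
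Let $p\colon\what N\to N$ be a regular cover of finite degree $d$. Put
$\what\pi=\pi_1(\what N)$ and $H=H_1(\what N;\Z)/\mathrm{torsion}$. The kernel of
$\what\pi\to H$ is characteristic in $\what\pi$, so we can form
\begin{equation}\label{equ:gamma}
\gamma\colon\pi\to G:=\pi/\ker(\what\pi\to H).
\end{equation}
The group $G$ contains $H$ with index $d$. Every homomorphism from $\pi$ to a
torsion-free abelian group factors through $\gamma$.

\begin{proposition}\label{prop:degree}
If $\what N$ fibers over $S^1$, then there is a continuous, positively
homogeneous function $a\colon H^1(\what N;\R)\to\R$ such that
\begin{enumerate}
\item $a([S])=-\chi(S)$ for every fiber $S$ in $\what N$;
\item for every $\phi\in H^1(N;\R)$ the function $\tautwo(N,\phi,\gamma)$ is
monomial in the limit, of degree $a(p^*\phi)/d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose coset representatives $g_1,\dots,g_d$ of $\what\pi$ in $\pi$. We give
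$C_*=\R[H]\otimes_{\Z[\what\pi]}C_*(\wti N)$ the basis $1\otimes g_j\sigma$, where
$\sigma$ runs over the chosen lifts of the cells of $N$.

Let $S$ be a connected fiber and $\psi=[S]\colon H\to\Z$. Choose $\mu\in H$ with
$\psi(\mu)=1$ and put $\K=\R(\ker\psi)$. The infinite cyclic cover defined by
$\psi$ is $S\times\R$, so as $\K$-vector spaces
\[ V_i:=H_i\big(\K[\mu^{\pm1}]\otimes_{\R[H]}C_*\big)\cong H_i(S;\K), \]
with twisted coefficients on the right. Hence the $V_i$ are torsion modules over
the principal ideal domain $\K[\mu^{\pm1}]$, and $C_*$ is acyclic over
$\K(\mu)=\R(H)$. By \cite[Theorem~4.7]{Tu01} we have
$\tau(C_*)=\prod_i\operatorname{ord}(V_i)^{(-1)^{i+1}}$ up to a unit of
$\K[\mu^{\pm1}]$.

Write $\tau(C_*)=f_1/f_2$ with $f_1,f_2\in\R[H]\sm\{0\}$. For
$\psi\in\operatorname{Hom}(H,\R)$ let $\deg_\psi f$ be the difference between the
largest and the smallest value of $\psi$ on the support of $f$, and define
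\[ a(\psi):=\deg_\psi f_1-\deg_\psi f_2. \]
This is continuous and positively homogeneous. If $\psi=[S]$ is as above, then
$\operatorname{ord}(V_i)$ has degree $\dim_\K V_i$ in $\mu$, so
$a(\psi)=\sum_i(-1)^{i+1}\dim_\K V_i=-\chi(S)$. Any fiber consists of parallel
copies of a connected one. This proves (1).

Now let $\psi=p^*\phi$, and let $\kappa_t$ be the automorphism
$h\mapsto t^{\psi(h)}h$ of $\R[H]$. Regard $\R[G]\otimes_{\Z[\pi]}C_*(\wti N)$ as
an $\R[H]$-complex with basis
$\gamma(g_j)\otimes\sigma=t^{-\phi(g_j)}\otimes g_j\sigma$. Apart from this
rescaling of the basis, it is obtained by applying $\kappa_t$ to the boundary
matrices of $C_*$. Restriction from $G$ to $H$ multiplies $L^2$-Betti numbers by
$d$ and raises determinants to the power $d$, see
\cite[Theorems~1.12 and~3.14]{Lu02}. So Lemma~\ref{lem:mahler} gives, for some
$r\in\R$,
\[ \tautwo(N,\phi,\gamma)(t)^d=t^r\cdot m(\kappa_tf_1)\big/m(\kappa_tf_2). \]
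If $b$ is the largest value of $\psi$ on the support of $f_j$, then
$t^{-b}\kappa_tf_j$ converges to a non-zero polynomial as $t\to\infty$. Hence
$t^{-b}m(\kappa_tf_j)$ has a positive finite limit. The same holds as $t\to0$ with
the smallest value in place of $b$. This proves (2).
\end{proof}

%======================================================================
\section{Optimal surfaces}\label{section:optimal}
In this section and the next, $N$ is irreducible, $\pi_1(N)$ is infinite and
$\partial N$ is incompressible. These properties pass to finite covers
\cite{MSY82}, and they imply $\pi_2(N)=0$ and $\pi_2(N,\partial N)=0$. We refine
the Thurston norm and study the refinement under sums and covers.

\subsection{Definition and first properties}
Fix a simplicial triangulation of $N$; covers carry the lifted triangulation.
For a surface $S$ in general position let $w(S)$ be the vector of the numbers
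$w_e(S)=|S\cap e|$, indexed by the edges $e$. The surface is \emph{normal} if it
meets each tetrahedron in normal triangles and quadrilaterals. We need two
textbook facts, see \cite[Section~3.3]{Ma07}.
\begin{enumerate}
\item[(N1)] Any surface can be made normal without changing $[S]$ and without
increasing $\chi_-(S)$ or any $w_e(S)$. Indeed, each normalization move (a
compression, a boundary compression, an isotopy across an edge, or the removal of
a component contained in a ball) has these properties.
\item[(N2)] As an unoriented surface, a normal surface is determined by $w(S)$ up
to normal isotopy.
\end{enumerate}
We order $\Z^3$ lexicographically and define
\[ c(S):=\Big(\chi_-(S),\ \sum_{e\subset\partial N}w_e(S),\ \sum_ew_e(S)\Big),
\qquad c(\phi):=\min_{[S]=\phi}c(S). \]
The first entry of $c(\phi)$ is $x_N(\phi)$. We call $S$ \emph{optimal} if it is
normal and $c(S)=c([S])$. By (N1) every integral class is dual to an optimal
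surface. A circle or properly embedded arc in a surface is called \emph{trivial}
if it cuts off a disk.

\begin{lemma}\label{lem:basic}
Let $S$ be optimal.
\begin{enumerate}
\item No non-empty union of components of $S$ has class zero. In particular no
component is a sphere or a disk.
\item $S$ is incompressible and boundary incompressible. In particular its
components are $\pi_1$-injective, and $\partial S$ cuts $\partial N$ into annuli
and tori.
\item A segment between consecutive points of $S$ on an edge of $\partial N$ joins
the two ends of one of these annuli.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Deleting such a union would lower $c$.
(2) Suppose that a component $F$ can be compressed along a non-trivial circle or
arc. If $\chi(F)<0$, this lowers $\chi_-$. If $\chi(F)=0$, it turns $F$ into
spheres or disks, so $[F]=0$, contrary to (1). Injectivity follows from the Loop
Theorem.
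(3) Otherwise the segment cuts a disk off the annulus. Pushing $\partial S$ across
this disk by an isotopy of $S$ lowers the second entry of $c$.
\end{proof}

\subsection{Sums and multiples}

\begin{lemma}\label{lem:sum}
Let $S$ and $T$ be optimal, with classes $\phi$ and $\psi$. There is a normal
surface $\Sigma$ of class $\phi+\psi$ with
\[ \chi_-(\Sigma)\le\chi_-(S)+\chi_-(T)\quad\text{and}\quad
w_e(\Sigma)\le w_e(S)+w_e(T)\text{ for all }e. \]
In particular $c(\phi+\psi)\le c(\phi)+c(\psi)$. If equality holds, then $\Sigma$
is optimal and $w(\Sigma)=w(S)+w(T)$.
\end{lemma}

\begin{proof}
Make $S$ and $T$ transverse, with $S\cap T$ disjoint from the edges. A curve
(circle or arc) of $S\cap T$ is trivial in $S$ if and only if it is trivial in
$T$. For suppose that some curve is trivial in $S$ only, and take an innermost
such curve, cutting off $D\subset S$. The other curves of $D\cap T$ are trivial in
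$T$. Surgery on $D$ along disks in $T$, innermost first, removes them and leaves a
compressing or boundary compressing disk for $T$, which is impossible.

We now remove the trivial curves by modifying the immersion
$f\colon S\sqcup T\to N$. At each stage $f$ will have no triple points, and each
double curve will have two preimages, which are either both trivial, or both
non-trivial with one in $S$ and one in $T$. Suppose the preimages of a double curve
cut off disks $D$ and $D'$. As there are no sphere or disk components, these are
disjoint or nested. If they are disjoint, interchange $f|_D$ and $f|_{D'}$ and
round the corners. If $D\subset D'$, replace $f|_{D'}$ by $f|_D$. Either move lowers
the number of double curves, does not touch the non-trivial ones, and adds no
intersections with edges. The homology class is unchanged because $\pi_2(N)$ and
$\pi_2(N,\partial N)$ vanish.

We end with embedded copies of $S$ and $T$ that meet only in non-trivial curves.
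Their oriented cut-and-paste sum has no sphere or disk component, since an
innermost piece of one would be a disk cut off by an intersection curve. So its
$\chi_-$ equals $-\chi(S)-\chi(T)$. Applying (N1) gives $\Sigma$. The remaining
assertions follow from $c(\phi+\psi)\le c(\Sigma)\le c(S)+c(T)$.
\end{proof}

\begin{lemma}\label{lem:split}
For $n\ge1$, a surface $S$ of class $n\phi$ is a disjoint union of $n$ surfaces of
class $\phi$. Consequently $c(n\phi)=n\,c(\phi)$.
\end{lemma}

\begin{proof}
Since $[S]$ vanishes modulo $n$, the components of $N\sm S$ can be labeled by
$\Z/n$ so that the label increases by one across $S$. Let $S_j$ be the part of $S$
leading from $j$ to $j+1$. The regions labeled $j$ give a homology between
$S_{j-1}$ and $S_j$. As $H^1(N;\Z)$ is torsion-free, $[S_j]=\phi$. Thus
$c(n\phi)\ge n\,c(\phi)$, and Lemma~\ref{lem:sum} gives the reverse inequality.
\end{proof}

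\subsection{Perturbations and finite covers}

\begin{proposition}\label{prop:perturb}
Let $S$ be optimal and let $\psi\in H^1(N;\Z)$. There are an integer $n_0$ and
optimal surfaces $T_0,T_1,\dots$ with
\[ [T_n]=(n_0+n)[S]+\psi\quad\text{and}\quad w(T_n)=w(T_0)+n\,w(S). \]
\end{proposition}

\begin{proof}
Write $\phi=[S]$. By Lemma~\ref{lem:sum} the sequence
\[ \delta_n:=c(n\phi+\psi)-n\,c(\phi)\in\Z^3 \]
is non-increasing. It suffices to show that it is constant from some $n_0$ on. For
then we can take any optimal $T_0$ of class $n_0\phi+\psi$, and the equality case
of Lemma~\ref{lem:sum} produces $T_{n+1}$ from $T_n$ and $S$.

Choose an integer $K$ larger than the entries of $c(\phi)$, and let $\lambda$ be
one of the three linear forms
\[ y_1,\qquad Ky_1+y_2,\qquad K^2y_1+Ky_2+y_3. \]
If $y\in\Z^3$ has non-negative entries and $y\ge c(\phi)$, then
$\lambda(y)\ge\lambda(c(\phi))$. By Lemma~\ref{lem:split}, every surface $\Sigma$ of
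class $n\phi$ therefore has $\lambda(c(\Sigma))\ge n\lambda(c(\phi))$. On the other
hand Lemma~\ref{lem:sum} provides such a $\Sigma$ with $c(\Sigma)$ bounded entry by
entry by $c(n\phi+\psi)+c(-\psi)$. Hence
\[ \lambda(\delta_n)\ge-\lambda(c(-\psi))\quad\text{for all }n\ge1. \]
Using the first form we see that the first entry of $\delta_n$ is eventually
constant. From then on the second entry is non-increasing, and the second form
bounds it below, so it too is eventually constant. The third form does the same for
the third entry.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $p\colon\what N\to N$ be a regular cover of finite degree $d$. The preimage of
an optimal surface is optimal, and $x_{\what N}(p^*\phi)=d\,x_N(\phi)$ for all
$\phi\in H^1(N;\R)$.
\end{proposition}

\begin{proof}
Since $c(p^{-1}S)=d\,c(S)$ for every surface $S$, it is enough to prove
$c(p^*\phi)\ge d\,c(\phi)$ for integral $\phi$. Let $T$ be optimal of class
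$p^*\phi$. So are its translates $gT$ under the deck group. By
Lemma~\ref{lem:split} we are in the equality case of Lemma~\ref{lem:sum} when we add
them one at a time. This gives an optimal $\Sigma$ of class $d\,p^*\phi$ with
\[ w(\Sigma)=\sum_g w(gT). \]
This vector is invariant under the deck group. By (N2) we may thus assume that
$\Sigma=p^{-1}(\Sigma')$ for an unoriented normal surface $\Sigma'\subset N$.

If $F$ is the union of the components on which the orientations of $\Sigma$ and
$g\Sigma$ differ, then $2[F]=[\Sigma]-[g\Sigma]=0$, so $F$ is empty by
Lemma~\ref{lem:basic}. Hence the orientation descends to $\Sigma'$. As $p^*$ is
injective, $[\Sigma']=d\phi$, and
\[ d\,c(p^*\phi)=c(\Sigma)=d\,c(\Sigma')\ge d\,c(d\phi)=d^2c(\phi).\qedhere \]
\end{proof}

%======================================================================
\section{Fibers in towers of covers}\label{section:fibers}
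In this section we attach to a normal surface a graph which records how far the
surface is from being a fiber. We then shrink this graph along a tower of covers.

\subsection{The graph of a normal surface}
By a \emph{node} we mean a vertex or a 2-simplex of the triangulation. A node is
\emph{incident} with an edge $e$ if it is an endpoint of $e$ or contains $e$. For
each edge $e$ and each pair of distinct nodes $u,v$ incident with $e$ we join $u$ to
$v$ by a \emph{bond} $(e;u,v)$. This defines a finite graph $\Lambda(N)$. We map it to
$N$ by sending nodes to their barycenters and $(e;u,v)$ to the broken line through the
midpoint of $e$. In this way loops in $\Lambda(N)$ are viewed as loops in $N$.

Let $S$ be a normal surface. The components of $e\sm S$ are the \emph{gaps} of $e$. The
\emph{core} of a vertex is the vertex itself, and the \emph{core} of a 2-simplex
$\sigma$ is the component of $\sigma\sm S$ that meets all three edges. The core of a
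node incident with $e$ meets exactly one gap of $e$. We define
\[ Z(S)\subset\Lambda(N) \]
to consist of all nodes and of those bonds $(e;u,v)$ for which the cores of $u$ and $v$
meet the same gap of $e$. It has the following properties.
\begin{enumerate}
\item[(Z1)] The class $[S]$ vanishes on loops in $Z(S)$. Indeed, such a loop can be
homotoped into the union of the cores and gaps, which misses $S$.
\item[(Z2)] For each bond $b$ there is a linear form $\ell_b$, independent of $S$, such
that $b\subset Z(S)$ if and only if $\ell_b(w(S))=0$. Indeed, number the gaps of
$e=xy$ from $x$ to $y$ by $0,\dots,w_{xy}$. The cores of $x$, of $y$ and of a 2-simplex
$xyz$ meet the gaps numbered $0$, $w_{xy}$ and $\frac12(w_{xy}+w_{xz}-w_{yz})$.
\item[(Z3)] For a finite cover $p\colon\what N\to N$, the graph $\Lambda(\what N)$ is the
induced cover of $\Lambda(N)$, and $Z(p^{-1}S)$ is the preimage of $Z(S)$.
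\end{enumerate}

\begin{lemma}\label{lem:shrink}
Let $S$ be an optimal surface whose class lies in an open cone $U$. If some loop $z$ in
$Z(S)$ is non-zero in $H_1(N;\Q)$, then there is an optimal surface $T$ with $[T]\in U$
and $Z(T)\subsetneq Z(S)$.
\end{lemma}

\begin{proof}
Choose $\psi\in H^1(N;\Z)$ with $\psi(z)\ne0$ and take $T=T_n$ from
Proposition~\ref{prop:perturb}. For large $n$ we have $[T]\in U$, and
$\ell_b(w(T))\ne0$ whenever $\ell_b(w(S))\ne0$. So $Z(T)\subset Z(S)$ by (Z2). By (Z1)
we have $[T](z)=\psi(z)\ne0$, and hence $z$ does not lie in $Z(T)$.
\end{proof}

\subsection{Recognizing a fiber}

\begin{proposition}\label{prop:fiber}
If $S$ is optimal and $Z(S)$ contains no essential loop, then $S$ is a fiber.
\end{proposition}

\begin{proof}
Let $M$ be $N$ cut along $S$. Then $\partial M=R\cup A$, where $R=R_-\sqcup R_+$ consists
of two copies of $S$, and $A$ comes from $\partial N$. The tetrahedra are cut into closed
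3-cells of $M$. Those between two normal disks of the same type are prisms, and the union
of the prisms is fibered by intervals with endpoints in $R$. Let $Q$ be the union of the
other 3-cells.

\begin{claim}
$Q$ contains no essential loop.
\end{claim}

Let $Y\subset M$ be the closure of the union of all cores and of all gaps that meet a
core. A loop in $Y$ can be made to run alternately through cores and gaps of incident
edges, so it is homotopic in $N$ to a loop in $Z(S)$. A 3-cell $B$ of $Q$ is cut off at a
vertex by a normal triangle, or is the central cell of a tetrahedron without
quadrilaterals, or lies on one side of the family of quadrilaterals in its tetrahedron.
Accordingly it contains that vertex, or the cores of all four faces, or the cores of two
faces with a gap in common. In each case every gap in $B$ meets one of the listed cores.
Thus $B\cap Y$ is connected and contains all 0-cells of $B$. Since $B$ is simply connected,
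each 1-cell of $B$ is homotopic into $Y$ relative to its endpoints. The claim follows.

In particular $S\ne\emptyset$, since otherwise $Q=N$. Enlarge $Q$ to a regular neighborhood
by adding interval fibers. The closure $P$ of $M\sm Q$ is then an $I$-bundle over a compact
surface, with $\partial I$-bundle $P\cap R$. By the claim, each component of $A$ meets $P$.
By Lemma~\ref{lem:basic} it is therefore an annulus, and the intervals of $P$ in it join its
two ends. So the fibration of $P\cap A$ by intervals extends to $A$. We attach a collar
$(\partial N,\partial S)\times[0,1]$ to $(N,S)$ and add $A\times[0,1]$ to $P$. Now $Q$ is
disjoint from the boundary of $N$.

Since $R$ is $\pi_1$-injective, each boundary circle of $Q\cap R$ bounds a disk in $R$. Remove
from $R$ the interiors of the maximal such disks and call the result $R'$. Each component of
$R'$ contains an essential loop, so it lies in $P$ rather than in $Q$. Thus $R'$ is the union
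of those components of $P\cap R$ which contain an essential loop. Let $P'$ be the union of the
components of $P$ that meet $R'$. The $\partial I$-bundle of a component of $P$ is connected or
consists of two homotopic surfaces. Hence $P'\cap R=R'$.

The frontier of $P'$ consists of annuli fibered by intervals. Each such annulus, together with
two of the removed disks, forms a sphere. Pushed off $R$, the sphere bounds a ball in $N$. The
ball misses $S$, because no component of $S$ lies in a ball. It therefore lies in $M$, on the
side of the annulus away from $P'$, and we can extend the $I$-bundle over it as $D^2\times I$.
The union of $P'$ and these copies of $D^2\times I$ is open and closed in $M$ and contains $R$.
So $M$ is an $I$-bundle with $\partial I$-bundle $R$.

A component of $M$ meeting only one of $R_-$ and $R_+$ would give a union of components of $S$
of class zero, contrary to Lemma~\ref{lem:basic}. Hence $M\cong S\times[0,1]$ with ends $R_-$
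and $R_+$, and $S$ is a fiber.
\end{proof}

\subsection{The fibering criterion}
We can now prove Agol's criterion in an explicit form.

\begin{theorem}\label{thm:fiber}
Let $N_0$ be a triangulated irreducible 3-manifold with infinite fundamental group and
incompressible boundary. Let $N_k\to\dots\to N_0$ be a sequence of finite regular covers such
that
\begin{enumerate}
\item for $i<k$, every loop in $N_i$ that is zero in $H_1(N_i;\Q)$ lifts to a loop in $N_{i+1}$;
\item no essential embedded circle of the graph $\Lambda(N_0)$ lifts to a loop in $N_k$.
\end{enumerate}
Then every open cone $U\subset H^1(N_k;\R)$ that meets the image of $H^1(N_0;\R)$ contains the
class of an optimal surface which is a fiber.
\end{theorem}

\begin{proof}
Let $U_i\subset H^1(N_i;\R)$ be the preimage of $U$. Let $\mathcal S_i$ be the set of optimal
surfaces $S\subset N_i$ with $[S]\in U_i$ such that each component of $Z(S)$ projects
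injectively to $\Lambda(N_0)$. The open cone $U_0$ is non-empty, so it contains an integral
class, and $\mathcal S_0\ne\emptyset$.

Suppose that $i<k$ and $\mathcal S_i\ne\emptyset$. Choose $S\in\mathcal S_i$ such that $Z(S)$ has
as few bonds as possible. By Lemma~\ref{lem:shrink} all loops in $Z(S)$ are zero in
$H_1(N_i;\Q)$. By (1) the cover $\Lambda(N_{i+1})\to\Lambda(N_i)$ is then trivial over $Z(S)$.
It follows from (Z3) and Proposition~\ref{prop:cover} that the preimage of $S$ belongs to
$\mathcal S_{i+1}$.

By induction there is an $S\in\mathcal S_k$. An embedded circle in $Z(S)$ projects
homeomorphically to an embedded circle in $\Lambda(N_0)$, so by (2) it is not essential. The
fundamental group of a connected graph is normally generated by its embedded circles. Thus $Z(S)$
contains no essential loop, and Proposition~\ref{prop:fiber} applies.
\end{proof}

%======================================================================
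\section{Detection of the Thurston norm}\label{section:proof}
It remains to combine the results of the previous sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The manifold $S^1\times S^2$ and, by geometrization, the 3-manifolds with finite fundamental
group are closed graph manifolds. So $N$ is irreducible and $\pi_1(N)$ is infinite. Since
$N\ne S^1\times D^2$, its boundary is incompressible.

Let $N_i$ be the cover corresponding to the group $\Gamma_i$ of Theorem~\ref{thm:rfrs}, and
triangulate $N$. The graph $\Lambda(N_0)$ has finitely many embedded circles, and the $\Gamma_i$
are normal with trivial intersection. So the hypotheses of Theorem~\ref{thm:fiber} hold for
some $k$. Let $p\colon\what N=N_k\to N$ be the covering map, let $d$ be its degree, and define
$\gamma$ by \eqref{equ:gamma}. Then $G$ is virtually abelian and (1) holds.

By Theorem~\ref{thm:fiber} the manifold $\what N$ fibers, so we have the function $a$ of
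Proposition~\ref{prop:degree}. If $S\subset\what N$ is an optimal fiber, then
\[ a([S])=-\chi(S)=x_{\what N}([S]). \]
Now let $\phi\in H^1(N;\R)$. Applying Theorem~\ref{thm:fiber} to the cones on small open balls
around $p^*\phi$, we see that $p^*\phi$ is a limit of positive multiples of such classes $[S]$.
Since $a$ and $x_{\what N}$ are continuous and positively homogeneous,
$a(p^*\phi)=x_{\what N}(p^*\phi)$. By Propositions~\ref{prop:degree} and~\ref{prop:cover} the
function $\tautwo(N,\phi,\gamma)$ is monomial in the limit, of degree
\[ \tfrac1d\,a(p^*\phi)=\tfrac1d\,x_{\what N}(p^*\phi)=x_N(\phi).\qedhere \]
\end{proof}

\begin{remark}
The proof applies unchanged to closed aspherical graph manifolds with virtually RFRS fundamental
group. By \cite{Liu13} these are the nonpositively curved ones.
\end{remark}

\end{document}
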